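\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\title[The homogenized Linial arrangement: a short proof]{On the Homogenized Linial Arrangement: the M\"obius Function from a Single Transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lazar and Wachs proved that the M\"obius function of the intersection lattice of Hetyei's homogenized Linial arrangement counts D-permutations by cycle support. Their proof passes through broken circuits, a family of forests, and a bijection from forests to permutations. We prove the theorem in one step: exchanging the values of a permutation at the two ends of a block verifies the recurrence that defines the M\"obius function. The same exchange proves the type B and Dowling versions. The generating functions of the characteristic polynomials follow from a coloring count that goes back to Hetyei, with no use of surjective pistols.
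\end{abstract}

\maketitle

\section{Introduction}

The intersection lattice of the braid arrangement $\{x_i=x_j : 1\le i<j\le n\}$ is the lattice $\Pi_n$ of partitions of $[n]:=\{1,\dots,n\}$. Up to sign, its M\"obius function $\mu(\hat0,\pi)$ counts the permutations whose cycles are supported on the blocks of $\pi$. One classical explanation is that a nontrivial Young subgroup has as many even permutations as odd ones, as multiplication by a transposition shows. The point of this note is that the same explanation applies to an arrangement whose associated permutations do not form a group.

Hetyei \cite{He} introduced the \emph{homogenized Linial arrangement}
\[
\cH_{2n-1}:=\{x_i-x_j=y_i : 1\le i<j\le n+1\}\qquad (n\ge1)
\]
in $\R^{2n+2}$, and proved that the number of its regions is the median Genocchi number $h_n$. Lazar and Wachs \cite{LW1,LW2} refined this result. Call a permutation $\sigma$ of a finite set of positive integers a \emph{D-permutation} if $\sigma(i)\ge i$ for odd $i$ and $\sigma(i)\le i$ for even $i$. Let $\cyc(\sigma)$ be the partition of that set into the cycles of $\sigma$. Their main theorem identifies the intersection lattice $\cL(\cH_{2n-1})$ with a subposet of $\Pi_{2n}$ and states that
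\begin{equation}\label{mobeq}
(-1)^{|\pi|}\mu(\hat0,\pi)=\#\{\text{D-permutations $\sigma$ of $[2n]$}:\cyc(\sigma)=\pi\},
\end{equation}
where $|\pi|$ is the number of blocks. From it they deduce that $-\mu(\hat0,\hat1)$ is the Genocchi number $g_n$, and that the characteristic polynomials satisfy
\begin{equation}\label{geneq}
\sum_{n\ge1}\chi_{\cL(\cH_{2n-1})}(t)\,x^n=\sum_{r\ge1}\frac{(t-1)_r\,(t-1)_{r-1}\,x^r}{\prod_{k=1}^r\bigl(1-k(t-k)x\bigr)},
\end{equation}
where $(a)_r:=a(a-1)\cdots(a-r+1)$.

The proof of \eqref{mobeq} in \cite{LW2} applies Whitney's broken circuit theorem, characterizes the resulting forests, and converts them to permutations by a postorder traversal. Poddar, Sawant and Shankar \cite{PSS} follow the same route in their recent generalization. The proof of \eqref{geneq} in \cite{LW2} adds a bijection to surjective pistols (also called surjective staircases) and a theorem of Randrianarivony and Zeng on a six-variable enumerator of these objects. Lazar \cite{La} extends that method to other Ferrers graphs.

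None of these tools is needed here. The right side of \eqref{mobeq}, with its sign, satisfies the recurrence for $\mu$, because a D-permutation that preserves a block is unconstrained at the odd minimum and the even maximum of that block. This is the whole proof of Theorem~\ref{mobth}. The idea of computing $\mu$ as a sum of signs is old, and for reflection groups it appears in work of Orlik and Solomon \cite{OS}. We have not found it applied to D-permutations.

Formula \eqref{geneq} turns out to be independent of \eqref{mobeq}. We obtain it by coloring a graph one vertex at a time. Up to the grouping of steps, this is the recurrence that Hetyei \cite{He} found by the finite field method and then evaluated at $t=-1$. Our only addition is to sum it with $t$ left free. The change of coordinates in Proposition~\ref{bondprop} is that of \cite{LW2}, and we claim no novelty for the two bijections in Corollary~\ref{gencor}. They are included to keep the argument complete.

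Section~\ref{Asec} treats type A. Section~\ref{dowsec} proves the type B and Dowling analogs stated in \cite{LW1} by the same two arguments. We do not revisit the forest model of \cite{LW1}, or its supplementary results on factors of $\chi$ and bounded regions.

\section{Preliminaries}

\noindent{\bf Hyperplane arrangements.}
All our arrangements $\cA$ are finite sets of linear hyperplanes. The lattice $\cL(\cA)$ consists of their intersections, ordered by reverse inclusion. Pulling $\cA$ back along a surjective linear map does not change this lattice. The function $\mu(\hat0,\cdot)$ is the unique function $f$ on $\cL(\cA)$ such that
\begin{equation}\label{defeq}
f(\hat0)=1\qquad\text{and}\qquad\sum_{X\le Y}f(X)=0\quad\text{for all }Y\ne\hat0 .
\end{equation}
The characteristic polynomial is $\chi_{\cL(\cA)}(t):=\sum_X\mu(\hat0,X)\,t^{\dim X-\dim\hat1}$, so that $\chi_{\cL(\cA)}(0)=\mu(\hat0,\hat1)$. By Zaslavsky's theorem \cite{Za}, a real arrangement has $|\chi_{\cL(\cA)}(-1)|$ regions.

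We use the standard point count behind the finite field method \cite{At}. If a finite set $P$ meets every $X\in\cL(\cA)$ in exactly $t^{\dim X}$ points, then
\begin{equation}\label{counteq}
\#\{p\in P: p\text{ lies on no hyperplane of }\cA\}=\sum_X\mu(\hat0,X)\,t^{\dim X}.
\end{equation}
Indeed, a point $p$ contributes $\sum_{X\ni p}\mu(\hat0,X)$ to the right side. By \eqref{defeq}, this is $1$ if no hyperplane contains $p$, and $0$ otherwise.

\medskip\noindent{\bf The bond lattice of a graph.}
For a graph $G$ on $V$, the \emph{bond lattice} $\Pi_G$ consists of the partitions of $V$ whose blocks induce connected subgraphs, ordered by refinement. It is the intersection lattice of $\{z_a=z_b:\{a,b\}\text{ an edge of }G\}$. The partition $\pi$ corresponds to the $|\pi|$-dimensional space of vectors that are constant on its blocks. If $G$ is connected, then \eqref{counteq} with $P=[t]^V$ shows that $t\,\chi_{\Pi_G}(t)$ is the number of proper colorings of $G$ with $t$ colors.

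\medskip\noindent{\bf Genocchi and median Genocchi numbers.}
A \emph{Dumont permutation} is a D-permutation with no even fixed point, and a \emph{Dumont derangement} is a D-permutation with no fixed point. As in \cite{LW1}, we let $g_n$ be the number of Dumont permutations of $[2n-2]$, and $h_n$ the number of Dumont derangements of $[2n+2]$; see \cite{Du,BD}.

A \emph{drop} of a permutation $\sigma$ is a pair $(i,\sigma(i))$ with $i>\sigma(i)$. A \emph{descent} of a word is a pair of adjacent letters of which the first is larger. In both cases the first entry of the pair is its \emph{top}. Foata's transformation \cite[Section 1.3]{St} writes each cycle with its largest entry first, sorts the cycles by increasing first entry, and erases the parentheses. It is a bijection from the permutations of $[N]$ to the orderings of $[N]$, and the drops of a permutation are exactly the descents of its image.

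\section{The type A arrangement}\label{Asec}

\subsection{The intersection lattice}
For a finite set $V$ of positive integers, let $\Gamma_V$ be the graph on $V$ in which $a<b$ are adjacent exactly when $a$ is odd and $b$ is even. Put $\Gamma_{2n}:=\Gamma_{[2n]}$.

\begin{proposition}\label{bondprop}
We have $\cL(\cH_{2n-1})\cong\Pi_{\Gamma_{2n}}$. A partition of $V$ lies in $\Pi_{\Gamma_V}$ if and only if each nonsingleton block has odd minimum and even maximum.
\end{proposition}

\begin{proof}
The forms $z_{2i-1}:=x_i-y_i$ and $z_{2i}:=x_{i+1}$, for $i\in[n]$, are linearly independent. In terms of them the hyperplanes are $z_{2i-1}=z_{2j}$ for $1\le i\le j\le n$. This proves the first claim.

Now let $|B|\ge2$. If $\min B$ is even or $\max B$ is odd, then that vertex is isolated in $\Gamma_B$. Otherwise $\min B$ is adjacent to all even elements of $B$ and $\max B$ to all odd ones, so $\Gamma_B$ is connected.
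\end{proof}

\subsection{D-permutations}
Let $\cD_V$ be the set of D-permutations of $V$, put $\cD_{2n}:=\cD_{[2n]}$, and let $c(\sigma)$ be the number of cycles of $\sigma$. The following is the main theorem of Lazar and Wachs, for arbitrary $V$.

\begin{theorem}\label{mobth}
For every $\pi\in\Pi_{\Gamma_V}$,
\[
(-1)^{|V|-|\pi|}\mu(\hat0,\pi)=\#\{\sigma\in\cD_V:\cyc(\sigma)=\pi\}.
\]
Consequently \eqref{mobeq} holds, and
\begin{equation}\label{chareq}
\chi_{\cL(\cH_{2n-1})}(t)=\sum_{\sigma\in\cD_{2n}}(-1)^{c(\sigma)}\,t^{c(\sigma)-1}.
\end{equation}
\end{theorem}

\begin{proof}
In a nontrivial cycle of $\sigma\in\cD_V$, the minimum moves up and so is odd, while the maximum moves down and so is even. Hence $\cyc(\sigma)\in\Pi_{\Gamma_V}$. Since $\sgn\sigma=(-1)^{|V|-c(\sigma)}$, it suffices to verify \eqref{defeq} for
\[
f(\pi):=\sum_{\sigma\in\cD_V,\ \cyc(\sigma)=\pi}\sgn\sigma .
\]
Clearly $f(\hat0)=1$. For $\tau\ne\hat0$ in $\Pi_{\Gamma_V}$, the sum $\sum_{\pi\le\tau}f(\pi)$ is the sum of the signs of the D-permutations that map each block of $\tau$ to itself. Fix a nonsingleton block $B$ of $\tau$, and put $a=\min B$ and $b=\max B$. As $a$ is odd and $b$ is even, the conditions at $a$ and $b$ are $\sigma(a)\ge a$ and $\sigma(b)\le b$. These hold whenever $\sigma(a),\sigma(b)\in B$. So exchanging the values $\sigma(a)$ and $\sigma(b)$ is a sign-reversing involution on these D-permutations, and the sum is $0$.
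\end{proof}

\begin{example}
For $V=[4]$ and $\tau=\hat1$, the involution is $\sigma\mapsto\sigma\circ(1,4)$. It matches the eight D-permutations as follows:
\[
\mathrm{id}\leftrightarrow(1,4),\qquad(1,2)\leftrightarrow(1,4,2),\qquad(3,4)\leftrightarrow(1,3,4),\qquad(1,2)(3,4)\leftrightarrow(1,3,4,2).
\]
\end{example}

\begin{corollary}\label{gencor}
For $n\ge1$, the arrangement $\cH_{2n-1}$ has $|\cD_{2n}|=h_n$ regions, and $\mu_{\cL(\cH_{2n-1})}(\hat0,\hat1)=-g_n$.
\end{corollary}

\begin{proof}
By \eqref{chareq}, $-\chi(-1)=|\cD_{2n}|$, and $-\chi(0)$ is the number of $2n$-cycles in $\cD_{2n}$.

A Dumont derangement $\rho$ of $[2n+2]$ must have $\rho(2)=1$ and $\rho(2n+1)=2n+2$. Record its other values as
\[
\sigma(2i-1):=\rho(2i-1)-1,\qquad\sigma(2i):=\rho(2i+2)-1\qquad(i\in[n]).
\]
The strict inequalities for $\rho$ become exactly the weak inequalities that define $\cD_{2n}$. Thus $|\cD_{2n}|=h_n$.

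A $2n$-cycle in $\cD_{2n}$ must send $2n-1$ to $2n$, so it has the form $(w,2n-1,2n)$ for an ordering $w$ of $[2n-2]$. Such a cycle is a D-permutation if and only if the descent tops of $w$ are exactly its even letters. Under Foata's transformation, these words correspond to the permutations of $[2n-2]$ whose drop tops are exactly the even numbers. These are the $g_n$ Dumont permutations.
\end{proof}

The involution also explains the second permutation model in \cite{LW1}. Let $\mathcal E_V$ be the set of permutations of $V$ in which every drop goes from an even number to an odd one.

\begin{corollary}
Theorem~\ref{mobth} holds with $\mathcal E_V$ in place of $\cD_V$. In particular, $h_n$ is the number of orderings of $[2n]$ in which every descent goes from an even letter to an odd one.
\end{corollary}

\begin{proof}
In a nontrivial cycle, a drop starts at the maximum and a drop ends at the minimum, so again $\cyc(\sigma)\in\Pi_{\Gamma_V}$. Repeat the proof of Theorem~\ref{mobth}, taking $b$ to be the smallest even element of $B$. All elements of $B$ below $b$ are odd, so again any element of $B$ is allowed as the value at $a$ or at $b$. Hence $|\mathcal E_{[2n]}|=|\cD_{2n}|=h_n$, and Foata's transformation gives the last claim.
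\end{proof}

It follows that $\mathcal E_V$ and $\cD_V$ contain equally many permutations with each cycle support. This was conjectured in \cite{LW2} and proved bijectively by Lin and Yan \cite{LY}. Pan and Zeng \cite{PZ} proved the version for the number of cycles on $[2n]$ using continued fractions.

\subsection{The generating function}

\begin{theorem}\label{genth}
Formula \eqref{geneq} holds.
\end{theorem}

\begin{proof}
Color $\Gamma_{2n}$ properly with $t\ge n$ colors in $n$ rounds, where round $i$ colors $2i-1$ and then $2i$. The \emph{state} is the number of distinct colors used so far on odd vertices, and it starts at $0$. An odd vertex has no earlier neighbors, and the earlier neighbors of an even vertex are all the earlier odd vertices. So a round can stay in state $k$ in $k(t-k)$ ways, and can pass from state $k-1$ to state $k$ in $(t-k+1)(t-k)$ ways.

A coloring with final state $r$ enters each of the states $1,\dots,r$ once, and remains in each for some number of further rounds. The number of such colorings is therefore the coefficient of $x^n$ in
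\[
\prod_{k=1}^r\frac{(t-k+1)(t-k)\,x}{1-k(t-k)x}=\frac{t\,(t-1)_{r-1}\,(t-1)_r\,x^r}{\prod_{k=1}^r\bigl(1-k(t-k)x\bigr)}.
\]
Sum over $r\ge1$ and divide by $t$. The coefficients of $x^n$ on the two sides of \eqref{geneq} then agree for all integers $t\ge n$, and hence as polynomials.
\end{proof}

By Corollary~\ref{gencor}, the cases $t=-1$ and $t=0$ of \eqref{geneq} reprove the formulas of Barsky and Dumont \cite{BD} for $\sum h_nx^n$ and $\sum g_nx^n$.

\section{The Dowling arrangement}\label{dowsec}

Fix $m,n\ge1$ and put $\omega=e^{2\pi i/m}$. The \emph{homogenized Linial--Dowling arrangement} of \cite{LW1} is
\[
\cH^m_{2n-1}:=\{x_i-\omega^lx_j=y_i:1\le i<j\le n,\ l\in\Z_m\}\cup\{x_i=y_i:i\in[n]\}
\]
in $\C^{2n}$. For $m=2$ the same equations define a real arrangement $\cH^B_{2n-1}$, the type B analog, with the same intersection lattice.

We recall the Dowling lattice $Q_{2n-1}(\Z_m)$ \cite{Do}, writing $2n$ for the distinguished element usually called $0$. Its elements are the \emph{labeled partitions} $\pi$ of $[2n]$. The block containing $2n$ is the \emph{zero block} and is unlabeled. Each element $i$ of any other block has a label $\ell_\pi(i)\in\Z_m$, and block minima have label $0$. We have $\pi\le\tau$ if $\pi$ refines $\tau$ and $\ell_\tau-\ell_\pi$ is constant on each block of $\pi$ that lies outside the zero block of $\tau$.

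Let $W=\{z\in\C^{2n}:z_{2n}=0\}$. Let $X_\pi\subseteq W$ consist of the vectors $z$ that vanish on the zero block of $\pi$ and for which $\omega^{\ell_\pi(i)}z_i$ is constant on each other block. Then $\dim X_\pi=|\pi|-1$. The map $\pi\mapsto X_\pi$ is the standard isomorphism from $Q_{2n-1}(\Z_m)$ to the intersection lattice of all the hyperplanes $z_a=\omega^lz_b$ of $W$, where $a<b$ and $l\in\Z_m$.

\begin{proposition}
The lattice $\cL(\cH^m_{2n-1})$ is isomorphic to the induced subposet $\cL^m_{2n-1}$ of labeled partitions in which each nonsingleton block has odd minimum and even maximum.
\end{proposition}

\begin{proof}
Put $z_{2i-1}:=x_i-y_i$ for $i\in[n]$, $z_{2i}:=x_{i+1}$ for $i\in[n-1]$, and $z_{2n}:=0$. This is a surjection onto $W$, under which $\cH^m_{2n-1}$ is the pullback of
\[
\cK:=\{z_a=\omega^lz_b: a<b\text{ adjacent in }\Gamma_{2n},\ l\in\Z_m\}.
\]
We must decide when $X_\pi$ is cut out by the members of $\cK$ that contain it. These members come only from edges inside blocks of $\pi$, and every such edge supplies at least one. If all blocks induce connected subgraphs, their equations cut out $X_\pi$, as one sees by following paths. Otherwise, by the proof of Proposition~\ref{bondprop}, some nonsingleton block has an isolated vertex $a\ne2n$. The $a$th unit vector then satisfies these equations but is not in $X_\pi$. Proposition~\ref{bondprop} completes the proof.
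\end{proof}

Given $\sigma\in\cD_{2n}$, write the cycle containing $2n$ as a word ending in $2n$. Call an element \emph{pinned} if it is a right-to-left minimum of this word (that is, smaller than all later letters) or the minimum of another cycle. An \emph{$m$-labeled D-permutation}, as defined in \cite{LW1}, is a D-permutation of $[2n]$ together with a labeling of $[2n]$ by $\Z_m$ in which all pinned elements have label $0$. Let $\cD^m_{2n}$ be the set of these. For $\sigma\in\cD^m_{2n}$, the labeled partition $\cyc(\sigma)$ consists of the cycles of $\sigma$, with the labels on the zero block erased.

\begin{theorem}\label{dowth}
For every $\pi\in\cL^m_{2n-1}$,
\[
(-1)^{|\pi|}\mu(\hat0,\pi)=\#\{\sigma\in\cD^m_{2n}:\cyc(\sigma)=\pi\}.
\]
Consequently $\chi_{\cL(\cH^m_{2n-1})}(t)=\sum_{\sigma\in\cD^m_{2n}}(-1)^{c(\sigma)}t^{c(\sigma)-1}$.
\end{theorem}

\begin{proof}
As before, $\cyc$ takes values in $\cL^m_{2n-1}$, and only the identity, with all labels $0$, is sent to $\hat0$. By \eqref{defeq}, it suffices to give a sign-reversing involution on $\{\sigma\in\cD^m_{2n}:\cyc(\sigma)\le\tau\}$ for each $\tau\ne\hat0$. Fix a nonsingleton block $B$ of $\tau$, put $a=\min B$ and $b=\max B$, and replace $\sigma$ by $\sigma'=\sigma\circ(a,b)$ as in Theorem~\ref{mobth}. Keep the labels outside $B$. It remains to label $B$.

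Suppose $B$ is not the zero block. Then the labels on $B$ are determined by $\tau$ and the underlying permutation: the only admissible label for $i\in B$ is $\ell_\tau(i)-\ell_\tau(j)$, where $j$ is the minimum of the cycle of $i$. Label $\sigma'$ by this rule.

Suppose $B$ is the zero block, so that $b=2n$. Then $\tau$ places no condition on the labels in $B$, and we keep all of them. This is legitimate because $\sigma$ and $\sigma'$ have the same pinned elements. Indeed, they differ only in that one has a cycle $(u,a,v,2n)$ where the other has the two cycles $(u,a)(v,2n)$, for some possibly empty words $u$ and $v$. Since $a=\min B$, in both cases the pinned elements among these letters are $a$ and the right-to-left minima of the word $v,2n$.
\end{proof}

Write $(a)_{r,m}:=a(a-m)\cdots(a-(r-1)m)$.

\begin{theorem}
For all $m\ge1$,
\begin{equation}\label{mgeneq}
\sum_{n\ge1}\chi_{\cL(\cH^m_{2n-1})}(t)\,x^n=\sum_{r\ge1}\frac{(t-1)_{r,m}\,(t-m)_{r-1,m}\,x^r}{\prod_{k=1}^r\bigl(1-mk(t-mk)x\bigr)}.
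\end{equation}
\end{theorem}

\begin{proof}
Let $t=ms+1$ with $s\ge n$, and use the $t$ colors $S=\{0\}\cup\{\omega^lj:l\in\Z_m,\ j\in[s]\}$. Each $X_\pi$ contains exactly $t^{\dim X_\pi}$ points of $S^{2n-1}\times\{0\}$, and $X_{\hat1}=\{0\}$. Apply \eqref{counteq} to $\cK$. It shows that $\chi(t)$ counts the choices of $z_1,\dots,z_{2n-1}\in S$ in which, for each odd $a$, we have $z_a\ne0$ and $|z_a|\ne|z_b|$ for all even $b>a$.

Choose the coordinates in order, and let the state be the number of distinct values $|z_a|$ seen so far with $a$ odd. The first round chooses $z_1$, in $t-1$ ways, and reaches state $1$. Each of the other $n-1$ rounds chooses a pair $z_{2i},z_{2i+1}$. From state $k$ there are $t-mk$ choices for $z_{2i}$. Then $mk$ choices for $z_{2i+1}$ keep the state, and $t-1-mk$ choices raise it by one. So the points with final state $r$ are counted by the coefficient of $x^n$ in
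\[
(t-1)x\cdot\prod_{k=1}^{r-1}(t-mk)(t-1-mk)x\cdot\prod_{k=1}^r\frac1{1-mk(t-mk)x},
\]
which is the $r$th term of \eqref{mgeneq}. The coefficients of $x^n$ thus agree for infinitely many $t$.
\end{proof}

Taking $m=2$ and $t=-1$, and applying Zaslavsky's theorem, gives the type B formula of \cite{LW1}: the number $r_n^B$ of regions of $\cH^B_{2n-1}$ satisfies
\[
\sum_{n\ge1}r^B_n\,x^n=\sum_{r\ge1}\frac{(2r)!\,x^r}{\prod_{k=1}^r\bigl(1+2k(2k+1)x\bigr)}.
\]

Finally, define the \emph{Gandhi polynomials} by $G_1(y)=y$ and $G_{n+1}=TG_n$, where $(Tf)(y):=y^2\bigl(f(y+1)-f(y)\bigr)$.\footnote{The arXiv version of \cite{LW1} states Corollary~\ref{gandhicor} with the recurrence started at $G_1=y^2$. That would give $-1/m$ instead of $-1$ for $n=1$, so the index has to be shifted as it is here.}

\begin{corollary}\label{gandhicor}
For all $m,n\ge1$, we have $\mu_{\cL(\cH^m_{2n-1})}(\hat0,\hat1)=-m^{2n-1}G_n(1/m)$.
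\end{corollary}

\begin{proof}
Let $b_r(y):=(r-1)!\,y(y+1)\cdots(y+r-1)$. Then $b_1=G_1$ and $Tb_r=ry\,b_r=b_{r+1}-r^2b_r$. Iterating this gives the classical expansion (compare \cite{Ca,RS})
\[
\sum_{n\ge1}G_n(y)\,x^n=\sum_{r\ge1}\frac{b_r(y)\,x^r}{\prod_{k=1}^r(1+k^2x)}.
\]
Set $y=1/m$, replace $x$ by $m^2x$, and multiply by $-1/m$. Since $-m^{2r-1}b_r(1/m)=(-1)_{r,m}(-m)_{r-1,m}$, the right side becomes that of \eqref{mgeneq} at $t=0$.
\end{proof}

\end{document}
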